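# The number of vortices nucleated by a rotating thermal cloud

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the nucleation stage of the vortex growth equation for a large two-dimensional condensate, at any fixed damping and any fixed cloud rotation below the trap frequency. We find the fastest growing angular momentum to the nearest integer. It differs from the rigid-body estimate by a term, growing with the condensate, which is fixed by a Painlevé transcendent. For the full nonlinear equation we prove that a generic, sufficiently weak seed sends a regular polygon of exactly this many vortices through the surface. When many surface modes are seeded at random, the net number which have entered follows a double exponential law in time.

Vortex lattices can be made by stirring a condensate [1] or by cooling a rotating vapor [2]. Penckwitt, Ballagh and Gardiner [3] described both as growth from a rotating thermal cloud, using the equation derived in [4]. In their simulations a ring of vortices contracts through the Thomas-Fermi radius and later orders into a lattice. They explained the ring as interference between the condensate and the surface mode of largest gain. Their gain formula is of first order in the damping, and their estimate of the number in the ring, which they describe as crude, is the rigid-body count for the Thomas-Fermi disk.

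Most other analytic work concerns the threshold of this instability. The threshold obeys a Landau criterion [5-7], and for a large condensate it has been analyzed in a Painlevé boundary layer [6,8], together with the weakly nonlinear behavior near it [9]. Since the critical angular velocity tends to zero as the condensate grows, any fixed rotation eventually lies far above it. Very many modes are then unstable, and neighboring ones have almost equal gains.

In this paper we determine which mode wins in that regime, and prove that its vortices do enter the condensate. The proof is possible because the gain is much larger than the mean field at the surface, so that the ring crosses the surface before the nonlinearity can act.

**The vortex growth equation** for an isotropic trap takes a simple form in the frame of the cloud, which has angular velocity $\alpha$ and chemical potential $\mu$. We set $\hbar=m=\omega=1$, absorb the interaction strength into $\psi$, and remove a factor $e^{-i\mu t}$. The equation of [3] becomes

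$$
(\gamma-i)\,\partial_t\psi=-\left(-\tfrac12\nabla^2+V+|\psi|^2-\alpha L\right)\psi ,\qquad V=\tfrac12(r^2-R^2), \tag{1}
$$

where $L=-i\partial_\phi$ and $R=\sqrt{2\mu}$ is the Thomas-Fermi radius. We fix $0<\alpha<1$ and $\gamma>0$, take $R$ large, and write

$$
\Gamma=\frac{\gamma}{1+\gamma^2},\qquad \theta=R^{-4/3},\qquad \eta_0=\frac{R^{1/3}}{\sqrt2}.
$$

Constants $c,C>0$ and $O(\cdot)$ terms may depend on $\alpha$, $\gamma$ and the fixed numbers $Y,\tau$ introduced below. They do not depend on $R$ or the seed amplitude.

Let $\eta(r)>0$ be the vortex-free stationary state. The maximum principle gives $\eta^2\le R^2/2$. With $\psi=\eta+w$ and $h=-\frac12\nabla^2+V+2\eta^2$,

$$
(\gamma-i)\,\partial_tw=-(h-\alpha L)w-\eta^2\bar w-\mathcal N,\qquad \mathcal N=2\eta|w|^2+\eta w^2+|w|^2w. \tag{2}
$$

The linear modes $w=u(r)e^{il\phi+\lambda t}+\bar v(r)e^{-il\phi+\bar\lambda t}$ are the null vectors $(u,v)$ of

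$$
M_l(\lambda)=\begin{pmatrix}h_l-\alpha l+(\gamma-i)\lambda&\eta^2\\ \eta^2&h_l+\alpha l+(\gamma+i)\lambda\end{pmatrix}, \tag{3}
$$

where $h_l$ is $h$ at angular momentum $l$. The gain is $\operatorname{Re}\lambda$. The sectors $l$ and $-l$ describe the same modes, so we label modes by $l\ge0$.

**The condensate surface:** Measure depth by $y=(1-r^2/R^2)/\theta$, and put $\eta=\eta_0\nu_\theta(y)$. Let $\nu$ be the Hastings-McLeod solution [10] of $4\nu''+y\nu-\nu^3=0$. It is positive and increasing, with $\nu^2=y+O(y^{-2})$ as $y\to+\infty$ and $\ln\nu\sim-|y|^{3/2}/3$ as $y\to-\infty$. We use the expansion theorem of Gallo and Pelinovsky [11], with their small parameter equal to $R^{-2}$. It gives the first of the following bounds, which implies the second:

$$
|\nu_\theta-\nu|\le C\theta,\qquad |\nu_\theta^2-y_+|\le C\qquad(y\le1/\theta). \tag{4}
$$

Here $y_+=\max(y,0)$.

For $0<a<1$ the operator

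$$
T(a)=-4\partial_y^2+2\nu(y)^2-(1-a^2)y \tag{5}
$$

has a potential growing linearly at both ends of the line. Let $E(a)$ be its lowest eigenvalue and $\chi_a>0$ its normalized eigenfunction. Write $\chi=\chi_\alpha$ and

$$
\Delta(\alpha)=-\tfrac12E'(\alpha)=-\alpha\int y\,\chi^2\,dy. \tag{6}
$$

The ratio $\nu/\chi$ will locate the vortices. The two differential equations give

$$
4(\nu\chi'-\chi\nu')'=(\nu^2+\alpha^2y-E)\,\nu\chi .
$$

The bracket on the right increases from $-\infty$ to $+\infty$, and the Wronskian vanishes at both ends. The Wronskian is therefore negative everywhere, so $(\nu/\chi)'>0$. Since $\ln\chi\sim-\sqrt{1-\alpha^2}\,|y|^{3/2}/3$ as $y\to-\infty$, the ratio increases from $0$ to $\infty$.

**Results for a rotating vapor cloud:** Let $\mathcal I$ be the set of integers $l$ for which $a=l/R^2$ satisfies $|a-\alpha|\le\frac14\min(\alpha,1-\alpha)$.

**Theorem 1 (gain).** *For large $R$, each $l\in\mathcal I$ has a simple eigenvalue, the surface mode, with*

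$$
\lambda_l=\frac{\alpha l-l^2/2R^2-\frac12E(a)R^{2/3}}{\gamma-i}+O(R^{-2/3}). \tag{7}
$$

*Its components satisfy $u_l=\chi_a(y)+O(\theta)$ and $v_l=O(\theta)$ uniformly in space. The largest gain $G$ in the whole spectrum belongs to a surface mode $l=l_v$, and*

$$
G=\tfrac12\Gamma\left[\alpha^2R^2-E(\alpha)R^{2/3}\right]+O(R^{-2/3}), \tag{8}
$$

$$
|l_v-l_*|\le\tfrac12+CR^{-2/3},\qquad l_*=\alpha R^2+\Delta(\alpha)R^{2/3}. \tag{9}
$$

*If $l_*$ is farther than $CR^{-2/3}$ from every half-integer, then $l_v$ is the integer nearest to $l_*$, and every other mode has strictly smaller gain.*

The estimate of [3] is the first term of $l_*$. By (6), $l_*=\alpha\int r^2\chi^2dy$, so the correct count is the rigid-body value for the disk bounded by the growing mode. It does not depend on $\gamma$.

Second-order perturbation theory shows that $E$ is strictly concave in $\alpha^2$. Hence $\Delta$ vanishes for at most one $\alpha$, and for every other rotation $|l_v-\alpha R^2|$ grows without bound.

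**Theorem 2 (weak seeding).** *Fix $Y>1$. Let $R$ be large, with $l_*$ as in the last sentence of Theorem 1. Take $\psi(0)=\eta+\epsilon f$ with $f\in L^2\cap L^\infty$. Write the spectral projection of $f$ on the dominant mode as*

$$
\eta_0\left(f_0u_{l_v}e^{il_v\phi}+\bar f_0\bar v_{l_v}e^{-il_v\phi}\right),
$$

*and suppose $f_0\ne0$. Define $y(t)$ by*

$$
\frac{\nu(y(t))}{\chi(y(t))}=\epsilon|f_0|e^{Gt}. \tag{10}
$$

*For $0<\epsilon<\epsilon_0(R,f,Y)$, the solution of (1) behaves as follows in the disk $y\ge-Y$.*

*(i) It has no zeros as long as $y(t)\le-Y-1$.*

*(ii) It has exactly $l_v$ zeros while $-Y+1\le y(t)\le Y$. Each is simple and of charge $+1$. They lie at depth $y(t)+O(\theta)$, one at each of the angles*

$$
l_v\phi=\pi-\arg f_0-t\operatorname{Im}\lambda_{l_v}+O(\theta)\pmod{2\pi}.
$$

The excluded seeds form a subspace of real codimension two. By (7), the polygon turns in the laboratory at the rate $\alpha-\alpha/[2(1+\gamma^2)]+O(\theta)$. For weak damping this is half the angular velocity of the cloud.

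Selecting a single mode requires an extremely small seed, because neighboring gains differ by only $O(R^{-2})$. The next result covers much larger seeds. Let $N(t)$ be the winding number of $\psi$ around $r=R$, which is the net number of vortices inside. If $\psi$ vanishes on that circle, an infinitesimal positive constant is added to it.

**Theorem 3 (random seeding).** *Let*

$$
w(0)=\epsilon\,\eta_0\sum_{l\in\mathcal I}\left(\xi_lu_le^{il\phi}+\bar\xi_l\bar v_le^{-il\phi}\right),
$$

*with independent standard complex Gaussians $\xi_l$. Suppose that $\Lambda=\ln(1/\epsilon)$ satisfies $\ln R\ll\Lambda\ll R^4$ as $R\to\infty$. There is a nonrandom time $t_*$, with*

$$
Gt_*=\Lambda-\ln R+\tfrac14\ln\Lambda+O(1),
$$

*such that for every fixed real $\tau$ the solution of (1) obeys*

$$
\frac{N(t_*+\tau/G)}{\alpha R^2}\longrightarrow\exp\left(-e^{-2\tau}\right)\quad\text{in probability.} \tag{11}
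$$

Thus the vortices still enter within a few growth times, but different parts of the ring arrive at different moments.

**Analytic treatment of the gain:** We prove Theorem 1 in four steps. Norms of radial functions use the measure $dy$, which is proportional to area.

*1. A bound on every mode.* For a pair $X=(u,v)$ of unit norm, put

$$
s=\|u\|^2-\|v\|^2,\qquad k=\langle u,h_lu\rangle+\langle v,h_lv\rangle+2\operatorname{Re}\langle u,\eta^2v\rangle .
$$

Then

$$
\langle X,M_l(z)X\rangle=(\gamma-is)(z-\zeta),\qquad \zeta=\frac{(\alpha ls-k)(\gamma+is)}{\gamma^2+s^2}. \tag{12}
$$

For an eigenvector $\lambda=\zeta$, exactly and for any damping.

By (4), $V+\eta^2\ge V_+-CR^{2/3}$. Use $2|uv|\le|u|^2+|v|^2$ and discard the radial kinetic energy. With $a=|l|/R^2$ this gives

$$
k\ge\min_r\left(\frac{l^2}{2r^2}+V_+\right)-CR^{2/3}=R^2\Phi(a)-CR^{2/3},
$$

where $\Phi(a)=a^2/2$ for $a\le1$ and $\Phi(a)=a-\frac12$ for $a\ge1$. For $0\le x\le\alpha$ we have

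$$
xa-\Phi(a)\le\tfrac12x^2-c\min\{(a-x)^2,1\}.
$$

Taking $x=\alpha|s|$ and writing $G_0=\Gamma\alpha^2R^2/2$, we obtain

$$
\operatorname{Re}\zeta\le\frac{\gamma R^2}{\gamma^2+s^2}\left[\frac{\alpha^2s^2}{2}-c\min\{(a-\alpha|s|)^2,1\}\right]+CR^{2/3}\le G_0+CR^{2/3}. \tag{13}
$$

This has two consequences. First, (12) gives, uniformly in $l$,

$$
\|M_l(z)^{-1}\|\le CR^{-2}\qquad\text{for }\operatorname{Re}z\ge1.2\,G_0. \tag{14}
$$

Second, consider a mode with $l\ge0$ and $\operatorname{Re}\lambda\ge G_0-O(R^{2/3})$. By (12) it has $s>0$. Since $s^2/(\gamma^2+s^2)$ increases strictly with $s$, (13) forces $1-s=O(\theta)$. Equations (12) and (13) then give

$$
a-\alpha=O(\theta^{1/2}),\qquad(\gamma-i)\lambda=\tfrac12\alpha^2R^2+O(R^{2/3}). \tag{15}
$$

*2. Scaling at the surface.* Treat $a=l/R^2$ as a real variable in the interval defining $\mathcal I$. Define $\mathcal E$ by

$$
(\gamma-i)\lambda=\tfrac12R^2\left(2\alpha a-a^2-\theta\mathcal E\right). \tag{16}
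$$

The change of variable from $r$ to $y$ gives exactly $h_l=\frac12R^2(a^2+\theta T_\theta)$, with

$$
T_\theta=-4\partial_y(1-\theta y)\partial_y+2\nu_\theta^2-y+\frac{a^2y}{1-\theta y}.
$$

Hence $M_l=\frac12R^{2/3}\mathcal M$, where

$$
\mathcal M=\begin{pmatrix}T_\theta-\mathcal E&\nu_\theta^2\\ \nu_\theta^2&T_\theta+b/\theta-\kappa\mathcal E\end{pmatrix},\qquad
\kappa=\frac{\gamma+i}{\gamma-i},\qquad b=a^2+2\alpha a+\kappa(2\alpha a-a^2).
$$

Since $|\kappa|=1$ and $a<2\alpha$, we have $\operatorname{Re}b\ge2a^2$. Define

$$
\|X\|_*^2=\int\left[(1-\theta y)|X'|^2+\left(1+|y|+\frac{|y|}{1-\theta y}\right)|X|^2\right]dy+\theta^{-1}\|v\|^2 .
$$

By (4), the potential of $T_\theta-\nu_\theta^2$ is at least $a^2y/(1-\theta y)-C$ for $y\ge0$, and at least $(1-a^2)|y|$ for $y\le0$. For bounded $\mathcal E$ and small $\theta$ it follows that

$$
\operatorname{Re}\langle X,\mathcal MX\rangle\ge c\|X\|_*^2-C\|u\|^2. \tag{17}
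$$

We shall use the following compactness property. Suppose $\theta\to0$, while $a$ and $\mathcal E$ converge and $\|X\|_*=1$. The local derivative bound and the weight $|y|$ give a subsequence converging in $L^2$ to some $(u,0)$, with $u$ in the form domain of $T(a)$. The first row of $\mathcal MX$ converges as a distribution to $(T(a)-\mathcal E)u$. If $\langle X,\mathcal MX\rangle\to0$, then (17) shows that $u\neq0$.

Applied to eigenvectors, this proves that *every bounded eigenvalue $\mathcal E$ lies within $o(1)$ of an eigenvalue of $T(a)$.*

*3. The surface mode.* Choose $g>0$ smaller than the gap of $T(a)$ throughout the interval, and let $|\mathcal E-E(a)|\le g$. Let $\tilde\chi$ be $\chi_a$, smoothly cut off to $|y|<1/2\theta$ and normalized. The cutoff produces only exponentially small errors. Let $\Pi$ project orthogonally away from $(\tilde\chi,0)$. We claim that

$$
\|X\|_*\le C\|\Pi\mathcal MX\|\qquad\text{whenever }X=\Pi X. \tag{18}
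$$

Otherwise the compactness property would give a nonzero $u\perp\chi_a$ with $(T(a)-\mathcal E)u$ proportional to $\chi_a$. This is impossible by the choice of $g$. By (17) and compact embedding, $\Pi\mathcal M\Pi$ is Fredholm of index zero, so (18) makes it invertible.

Take $q=(\tilde\chi,-\theta\nu^2\tilde\chi/b)$. From (4) and the rapid decay of $\chi_a$,

$$
\mathcal Mq=(E(a)-\mathcal E)(\tilde\chi,0)+O(\theta)\quad\text{in }L^2 .
$$

There is thus a unique $p=\Pi p$ with $\Pi\mathcal M(q+p)=0$. It is analytic in $\mathcal E$, and $\|p\|_*\le C\theta$. The eigenvalues in the disk are the zeros of

$$
\langle(\tilde\chi,0),\mathcal M(q+p)\rangle=E(a)-\mathcal E+O(\theta).
$$

By Rouché's theorem there is exactly one. It is simple, and $\mathcal E(a)=E(a)+O(\theta)$. This proves (7). The uniform bounds on $u_l$ and $v_l$ follow from

$$
\sup|p|^2\le2\,\|(1-\theta y)^{1/2}p'\|\,\|(1-\theta y)^{-1/2}p\|\le C\|p\|_*^2 .
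$$

To distinguish adjacent integers we also need the derivative of $\mathcal E(a)$. Since $\mathcal M$ is complex symmetric, differentiating the eigenvalue equation gives

$$
\mathcal E'(a)\int(u^2+\kappa v^2)\,dy=\int\left[\frac{2ay}{1-\theta y}(u^2+v^2)+\frac{b'(a)}{\theta}v^2\right]dy .
$$

Substituting $(u,v)=q+p$ and using $\|v\|=O(\theta)$, we find $\mathcal E'(a)=E'(a)+O(\theta)$.

*4. The maximum.* Write $G_l=\operatorname{Re}\lambda_l$. Equation (16) now yields

$$
\frac{dG_l}{dl}=\Gamma\left[\alpha-a-\tfrac12\theta E'(a)+O(\theta^2)\right]
=-\frac{\Gamma}{R^2}\left[l-l_*+O(\theta|l-l_*|)+O(R^{-2/3})\right]. \tag{19}
$$

Integrating from $l$ to $l+1$ shows that $G_{l+1}-G_l$ has the sign of $l_*-l-\frac12$ whenever this quantity exceeds $CR^{-2/3}$ in modulus. This gives (9) and the uniqueness statement among surface modes. Inserting (9) into (7) gives (8).

Any other mode with at least this gain would satisfy (15), and hence would have bounded $\mathcal E$. By steps 2 and 3, its $\mathcal E$ would lie within $o(1)$ of a real, excited eigenvalue of $T(a)$. Its gain would then be below $G_l-cR^{2/3}$, a contradiction. ∎

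**Validity of the linear stage:** Let $U(t)$ be the propagator of (2) with $\mathcal N$ omitted, acting on $(w,\bar w)$. Its generator has compact resolvent and generates an analytic semigroup. We need a bound in the supremum norm which is uniform in $R$.

The operator $h-\alpha L$ is the sum of

$$
P=-\tfrac12(\nabla-i\alpha\,\hat{\mathbf z}\times\mathbf x)^2+\tfrac12(1-\alpha^2)r^2
$$

and a potential bounded by $CR^2$. By the diamagnetic inequality, the kernel of $e^{-tP}$ is bounded in modulus by the free heat kernel. Such Gaussian bounds persist, with changed constants, along each ray in the open right half of the complex time plane [12]. Summing the Dyson series for the bounded terms gives

$$
|U(t;\mathbf x,\mathbf x')|\le\frac Ct\exp\left(CR^2t-\frac{c|\mathbf x-\mathbf x'|^2}{t}\right). \tag{20}
$$

We next use the quantitative Gearhart-Prüss theorem [13]. On a Hilbert space, a resolvent bound on $\operatorname{Re}z\ge\beta$ and an a priori exponential bound on the semigroup imply $\|U(t)\|\le Ce^{\beta t}$, with $C$ depending only on $\beta$ and those bounds. With time measured in units of $R^{-2}$, the bounds (14) and (20) are uniform in $R$. Hence $\|U(t)\|_{2\to2}\le Ce^{1.25Gt}$.

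To estimate $U(t)f$ at $\mathbf x$ for $t\ge R^{-2}$, split $f$ at distance $KRt$ from $\mathbf x$. For a large constant $K$, (20) bounds the distant contribution by $C\|f\|_\infty$. The near part has $L^2$ norm at most $CRt\|f\|_\infty$, and $\|U(R^{-2})\|_{2\to\infty}\le CR$. It therefore contributes at most $CR^2te^{1.25Gt}\|f\|_\infty$. Shorter times are covered directly by (20). Thus

$$
\|U(t)\|_{\infty\to\infty}\le Ce^{1.5Gt}. \tag{21}
$$

**Lemma.** *Let $w_0(t)=U(t)w(0)$, and let $w=w_0+w_1$ solve (2). Suppose that for $0\le t\le t_1$,*

$$
|w_0|\le A(t),\qquad\eta|w_0|\le HA(t),\qquad A(t)=A_1e^{0.8G(t-t_1)},
$$

*where $A_1\le R^{1/2}$ and $A_1\le H\le R$. For large $R$, on the same interval,*

$$
|w_1|\le CR^{-2}HA^2\ \text{ everywhere},\qquad|\nabla w_1|\le CR^{-1}HA^2\ \text{ for }r\le2R. \tag{22}
$$

*Proof.* Initially $w_1=0$. As long as $|w_1|\le HA/R$, we have $|w|\le2A$ and $\eta|w|\le2HA$, so $|\mathcal N|\le20HA^2$. The function $A^2$ grows at the rate $1.6G$, which exceeds the rate in (21). Duhamel's formula therefore gives

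$$
|w_1|\le CG^{-1}HA^2\le CR^{-1/2}\,HA/R .
$$

This improves the assumed bound, so the solution exists and obeys it up to $t_1$.

In units of length $R^{-1}$ and time $R^{-2}$, the equation for $w_1$ is uniformly parabolic with bounded coefficients on $r\le3R$. The interior estimate

$$
|\nabla w_1|\le CR\sup|w_1|+CR^{-1}\sup|\mathcal N|,
$$

with suprema over the preceding unit time interval, gives the second bound. ∎

**Weak seeding, entry of a polygon:** We now prove Theorem 2. Put

$$
d(t)=\epsilon|f_0|e^{Gt},\qquad\vartheta=l_v\phi+t\operatorname{Im}\lambda_{l_v}+\arg f_0,
$$

and define $t_1$ by $y(t_1)=Y$. Then $d\le C$ for $t\le t_1$.

At fixed $R$, the rest of the spectrum is separated from the dominant pair $\lambda_{l_v},\bar\lambda_{l_v}$. By analyticity of the semigroup and (20), the rest of $w_0$ is bounded in the supremum norm by $C_{R,f}\,\epsilon e^{G't}$ for some $G'$ with $0.8G<G'<G$. For $t\ge1$ the same holds for its gradient on $r\le2R$. Since $\epsilon e^{G't_1}\to0$ as $\epsilon\to0$, these remainders are below $R^{-2}e^{0.8G(t-t_1)}$ for small $\epsilon$.

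Theorem 1 and $\nu_\theta\le\theta^{-1/2}$ give $\nu_\theta(|u_{l_v}|+|v_{l_v}|)\le C$. The lemma therefore applies with $A_1=H=CR^{1/3}$, and gives $w_1=O(R^{-1})=O(\eta_0\theta)$. Also $\chi_a=\chi+O(\theta)$ at $l=l_v$. Uniformly in space, for $t\le t_1$,

$$
\psi/\eta_0=\nu(y)+d(t)\chi(y)e^{i\vartheta}+O(\theta). \tag{23}
$$

At the times in (ii), the remainder has $y$ and $\vartheta$ derivatives of size $O(\theta^{1/2})$ on bounded intervals of $y$. For $w_1$ this follows from (22), because there $|\partial_y|\le CR^{-1/3}|\partial_r|$ and $\partial_\vartheta=l_v^{-1}\partial_\phi$. The functions $\nu_\theta-\nu$, $u_{l_v}-\chi$ and $v_{l_v}$ are $O(\theta)$, and their equations give locally bounded second derivatives. Interpolation then bounds their first derivatives by $C\theta^{1/2}$.

On $y\ge-Y$ we have $\nu\ge c$. A zero of (23) therefore requires $d\chi/\nu=1+O(\theta)$ and $\vartheta=\pi+O(\theta)$ modulo $2\pi$. Monotonicity of $\nu/\chi$ proves (i), and in case (ii) it confines all zeros to the stated positions.

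The leading part of (23) has one zero in each period of $\vartheta$. This zero is nondegenerate because $(\nu/\chi)'>0$, so it persists uniquely under the small $C^1$ perturbation. Its charge is $+1$, since the modulus of $d\chi e^{i\vartheta}/\nu$ increases with $r$ and its phase increases with $\phi$. There are $l_v$ periods. ∎

**Random seeding, entry of an irregular ring:** We now prove Theorem 3. On the circle $r=R$, introduce the envelope

$$
B(\phi,t)=\frac{\epsilon}{\nu_\theta(0)}\sum_{l\in\mathcal I}\xi_l\,u_l(0)\,e^{\lambda_lt}e^{i(l-l_v)\phi},
$$

where $u_l(0)$ is the value at $y=0$. This is a stationary complex Gaussian process in $\phi$. Let $\sigma(t)^2$ be its variance, and let $p_l$ be the fraction of that variance carried by mode $l$.

By Theorem 1, $c\le|u_l(0)|\le C$ and $G_l\ge0.9G$ on $\mathcal I$. Thus $\sigma$ increases, and we define $t_*$ by $\sigma(t_*)=1$. The bounds $c\epsilon e^{Gt}\le\sigma\le CR\epsilon e^{Gt}$ show that $Gt_*/\Lambda\to1$.

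With $j=l-l_v$, integration of (19) gives

$$
G-G_l=\frac{\Gamma}{2R^2}\left[j^2(1+O(\theta))+O(|j|)\right].
$$

Set $W=R^2/\sqrt\Lambda$, so that $1\ll W\ll R^2$. For $t=t_*+O(1/G)$ it follows that

$$
\sigma^2\asymp\epsilon^2e^{2Gt}W,\qquad p_l\le CW^{-1}e^{-cj^2/W^2}, \tag{24}
$$

where $\asymp$ means equality up to bounded factors. The first relation gives the formula for $t_*$. The second gives

$$
\frac{d\ln\sigma}{dt}=\sum_l p_lG_l=G\,[1+O(1/\Lambda)].
$$

At $t_1=t_*+\tau/G$, therefore, $\sigma\to e^\tau$.

*Control of the nonlinearity.* Put $\hat w=w_0/\eta_0$. This finite sum of modes is defined for negative times as well. Its variance is at most $C\sigma^2$ at each point, and the integral of its variance over the plane is at most $CR^{2/3}\sigma^2$. Gaussian moments then give

$$
\mathbb E\|\hat w(t)\|_{20}^{20}\le CR^{2/3}\sigma(t)^{20}\le CR^{2/3}e^{18G(t-t_1)}\qquad(t\le t_1).
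$$

By (20), $\|U(t)\|_{20\to\infty}\le CR^{1/10}$ for $R^{-2}\le t\le2R^{-2}$. Apply Markov's inequality at the times $t_1-nR^{-2}$, $n\ge2$, and propagate forward with this bound. It shows that

$$
|\hat w(t)|\le R^{1/6}e^{0.8G(t-t_1)}\qquad\text{for all }t\le t_1,
$$

except with probability at most

$$
CR^{\,2+2/3-20/6}\sum_ne^{-2Gn/R^2}=O(R^{-2/3}).
$$

The lemma now applies with $A_1=R^{1/2}$ and $H=R$. On $r=R$, both $w_1/\eta$ and $l_v^{-1}\partial_\phi w_1/\eta$ are $O(R^{-1/3})$.

*Slowness of the envelope.* By Bernstein's inequality, the maximum modulus of a trigonometric polynomial of degree $O(R^2)$ is at most twice its maximum on $CR^2$ equally spaced points. For a Gaussian polynomial, a union bound then limits it to $C\sqrt{\ln R}$ times its largest standard deviation, with probability tending to one [14]. By (24),

$$
\sup|\partial_\phi B|\le CW\sqrt{\ln R}=o(l_v).
$$

The same argument bounds the contribution of the $v_l$ to $w_0/\eta$, and its derivative divided by $l_v$, by $C\theta\sqrt{\ln R}$.

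Consequently there is a nonrandom $\delta\to0$, with $\delta\ge R^{-1/3}$, such that with probability tending to one, at time $t_1$ on $r=R$,

$$
\psi/\eta=1+Z,\qquad Z=\tilde Be^{il_v\phi},\qquad|\tilde B-B|\le\delta,\qquad|\partial_\phi\tilde B|\le\delta l_v .
$$

*Counting the vortices.* Wherever $|\tilde B|\ge\frac12$, the phase of $Z$ increases at the rate $l_v(1+O(\delta))$. Every crossing of $(-\infty,-1)$ by $Z$ is therefore in the positive sense, and $N$ is the number of these crossings.

Divide the circle into equal arcs of angle $2\pi J/l_v$, with $J\asymp\delta^{-1/2}$. On each arc $\tilde B$ varies by $O(\delta^{1/2})$. An arc has $J+O(1)$ crossings if $|\tilde B|>1$ throughout, none if $|\tilde B|\le1$ throughout, and at most $J+O(1)$ otherwise. If $m(x)$ is the fraction of angles with $|B|>x$, then

$$
m(1+C\delta^{1/2})-C\delta^{1/2}\le N/l_v\le m(1-C\delta^{1/2})+C\delta^{1/2}. \tag{25}
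$$

Since $B$ is complex Gaussian, $\mathbb E\,m(x)=e^{-x^2/\sigma^2}$. Its correlation coefficient $\varrho(\phi)=\sum_lp_le^{ij\phi}$ satisfies

$$
\frac1{2\pi}\int|\varrho|^2d\phi=\sum_lp_l^2\le C/W\to0 .
$$

The covariance of the events $|B|>x$ at two angles is bounded, and tends to zero with $\varrho$. Hence the variance of $m(x)$ tends to zero for each fixed $x$. Monotonicity of $m$, together with (25), $\sigma\to e^\tau$ and $l_v/\alpha R^2\to1$, proves (11). ∎

**Comparison with other work:** The picture of a ring formed by interference, the principle of maximum gain, and the leading count $\alpha R^2$ are due to Penckwitt, Ballagh and Gardiner [3]. We have obtained the gain at arbitrary damping and shown that no other mode competes. We have also found the diverging correction which fixes the count as an integer, and replaced the two-mode ansatz by a statement about solutions of the nonlinear equation. Simulations of a stirred condensate led to the order-of-magnitude estimate of one surface vortex per healing length [15]. The boundary layer analyses [6,8,9] concern the threshold scales $\alpha\sim R^{-2/3}$ and $l\sim R^{4/3}$, and do not reach the regime $l\sim R^2$ treated here.

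Several ideas used in the proofs are established ones. The single-particle character of modes with large angular momentum, which underlies (5), was pointed out in [16]. The passage from linear to nonlinear instability follows the strategy of [17], here with constants uniform in $R$. The double exponential in (11) is familiar from passage times out of an unstable state [18]; here it gives the fraction of the ring which has entered in a single run.

Our results are asymptotic in $R$, and are not uniform as $\gamma\to0$ or as $\alpha$ approaches $0$ or $1$. The example simulated in [3] has $R^{-2/3}\approx0.35$, so the remainder in (9) need not be small there, and we make no numerical comparison. Theorem 3 treats seeds made of surface modes, and not the broadband noise of stochastic growth simulations [19]. Finally, we follow the vortices only through the surface layer, to any fixed depth $Y$. Their later rearrangement into a lattice, during which their number can change, is outside these results.

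## References

1. K. W. Madison, F. Chevy, W. Wohlleben, and J. Dalibard, Phys. Rev. Lett. **84**, 806 (2000).
2. P. C. Haljan, I. Coddington, P. Engels, and E. A. Cornell, Phys. Rev. Lett. **87**, 210403 (2001).
3. A. A. Penckwitt, R. J. Ballagh, and C. W. Gardiner, Phys. Rev. Lett. **89**, 260402 (2002); cond-mat/0205037.
4. C. W. Gardiner, J. R. Anglin, and T. I. A. Fudge, J. Phys. B **35**, 1555 (2002).
5. F. Dalfovo and S. Stringari, Phys. Rev. A **63**, 011601 (2000).
6. J. R. Anglin, Phys. Rev. Lett. **87**, 240401 (2001).
7. J. E. Williams, E. Zaremba, B. Jackson, T. Nikuni, and A. Griffin, Phys. Rev. Lett. **88**, 070401 (2002).
8. R. Carretero-González, P. G. Kevrekidis, and T. Kolokolnikov, Physica D **317**, 1 (2016); arXiv:1412.0615.
9. J. C. Tzou, P. G. Kevrekidis, T. Kolokolnikov, and R. Carretero-González, SIAM J. Appl. Dyn. Syst. **15**, 904 (2016); arXiv:1509.02998.
10. S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal. **73**, 31 (1980).
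11. C. Gallo and D. Pelinovsky, Asymptot. Anal. **73**, 53 (2011).
12. E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge U. P., 1989), Sec. 3.4; E. M. Ouhabaz, *Analysis of Heat Equations on Domains* (Princeton U. P., 2005), Chap. 7.
13. B. Helffer and J. Sjöstrand, *From resolvent bounds to semigroup bounds*, arXiv:1001.4171.
14. R. Salem and A. Zygmund, Acta Math. **91**, 245 (1954).
15. K. Kasamatsu, M. Tsubota, and M. Ueda, Phys. Rev. A **67**, 033610 (2003); cond-mat/0211394.
16. F. Dalfovo, S. Giorgini, M. Guilleumas, L. Pitaevskii, and S. Stringari, Phys. Rev. A **56**, 3840 (1997).
17. Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995); E. Grenier, *ibid.* **53**, 1067 (2000).
18. F. Haake, J. W. Haus, and R. Glauber, Phys. Rev. A **23**, 3255 (1981).
19. A. S. Bradley, C. W. Gardiner, and M. J. Davis, Phys. Rev. A **77**, 033616 (2008); arXiv:0712.3436.
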